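# Approximation Algorithms for the Stochastic Joint Replenishment Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A firm stocks $n$ products with random demands. It pays a joint setup cost for every order and an individual setup cost for every product in the order. This problem dates from the 1960s, and its dynamic program has exponentially many states in $n$. To our knowledge, no efficiently computable policy has been shown to be within a constant factor of the optimum. We give a $(5/3+\varepsilon)$-approximation for the long-run average cost, for arbitrary independent demand distributions with finite support and arbitrary lead times. When there are no individual setup costs, the guarantee is $1+\varepsilon$, although computing the optimal cost exactly is #P-hard. When demands are correlated across products, we obtain a 7-approximation. The running times are polynomial in $n$ and pseudo-polynomial in the data of each product, with a degree that does not depend on $\varepsilon$.

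**Key words:** joint replenishment, inventory control, optimal stopping, approximation algorithm

## 1. Introduction

Retailers and distributors often buy many products from one supplier. Each delivery has a fixed cost, such as a truck or a customs entry, and each product in it has a handling cost of its own. The firm saves money by ordering products together. Demand is random, however, so the products do not run low together.

The resulting control problem is the *stochastic joint replenishment problem*, studied since Balintfy (1964). With one product, an $(s,S)$ policy is optimal and easy to compute. With two, the optimal policy can already be irregular (Ignall 1969). This leaves a basic question: can a policy with a constant worst-case guarantee be computed in time polynomial in the number of products?

There are two obstacles. First, the timing of orders is an $n$-dimensional stopping problem, which must be optimized together with the $n$ stock levels. This obstacle is present even without individual setup costs. Second, individual setup costs make products skip some orders, so the system does not regenerate when an order is placed.

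**Our Contributions.** We answer the question affirmatively. All guarantees are relative to the best nonanticipating policy.

- With only a joint setup cost, we compute a $(1+\varepsilon)$-optimal policy for every $\varepsilon>0$. The main step shows that, up to a small error, the products interact through a number of aggregate quantities that depends only on $\varepsilon$.
- With arbitrary individual setup costs, we compute a randomized $(5/3+\varepsilon)$-optimal policy.
- We give a 7-approximation for correlated products. We also show that exact optimization is #P-hard, even for independent products without individual setup costs.

We do not obtain an approximation scheme when individual setup costs are present. The running time also grows extremely fast in $1/\varepsilon$, so the results are theoretical.

### 1.1. Literature Review

Our method builds on Simchi-Levi, Sun and Zhang (2020), who price products with add-on discounts. They observe that core and add-on products interact only through the total core demand. They solve a subproblem as a function of this aggregate, discretize it, and solve a master problem by dynamic programming over the products. Our use of this idea differs in three ways.

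- Their aggregate is visible in the objective. Ours must be constructed (Lemma 4).
- Their subproblem is a static selection problem, while ours is an optimal stopping problem.
- We merge products along a binary tree, which keeps $\varepsilon$ out of the exponent of $n$.

**Stochastic Joint Replenishment.** Johnson (1967) and Kalin (1980) study the model with only a joint setup cost. They show the optimality of policies that order up to a fixed vector whenever the state enters a reorder region. For the general model, the literature offers can-order and periodic heuristics and lower bounds for evaluating them (Silver 1974, Federgruen et al. 1984, Atkins and Iyogun 1988, Viswanathan 1997). It also offers exact methods for small systems (Creemers and Boute 2022). We know of no constant worst-case ratio in this line of work.

**Worst-Case Guarantees in Inventory Control.** For deterministic joint replenishment, constant factors and approximation schemes are known (Roundy 1985, Levi et al. 2006, Segev 2025). Buchbinder et al. (2013) treat an online version in which no stock is held. Levi and Shi (2013) give a 3-approximation for stochastic lot sizing with one product. Recent guarantees for lost-sales systems, such as Hu (2026), also concern one product.

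**Related Techniques.** Li and Deshpande (2011) approximate a utility function by exponentials so that expectations factor. Lemma 4 carries this idea through a backward induction. Dynamic programs over a fixed number of rounded objectives appear in Mittal and Schulz (2013). The bound $G(S)\le\gamma$ in Lemma 2 extends a single-product bound of Zheng and Federgruen (1991). Bounding a cost by a base-stock term plus a batching term is in the spirit of Zheng (1992).

**Organization of the paper.** Section 2 states the model. Section 3 solves the problem without individual setup costs, and Section 4 adds them. Section 5 examines the assumptions, and Section 6 concludes.

## 2. Model

There are $n$ products and periods $t=0,1,\ldots$. The demand vectors $D_t\in\mathbb Z_+^n$ are i.i.d. and have independent coordinates with finite supports. We assume $p_i:=\mathbf P(D_{i,t}>0)>0$ and write $X_t=D_0+\cdots+D_{t-1}$. Product $i$ has lead time $L_i\ge0$, and unmet demand is backlogged.

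In period $t$, the firm observes the inventory positions $x_t\in\mathbb Z^n$ and raises them to an integer vector $y_t\ge x_t$. Then $x_{t+1}=y_t-D_t$. The joint setup cost is $K_0>0$. Product $i$ has setup cost $K_i\ge0$, holding cost $h_i>0$ and backlog cost $b_i>0$. All data are rational.

Let $\xi_i$ be the demand for product $i$ over $L_i+1$ periods, and define
$$\phi_i(u)=h_iu^++b_iu^-,\qquad G_i(y_i)=\mathbf E\,\phi_i(y_i-\xi_i),\qquad G(y)=\sum_iG_i(y_i).$$
We write $G=A+B$, where the holding part $A$ is nondecreasing in $y$ and the backlog part $B$ is nonincreasing. Let $g_0=\min_yG(y)$. With the usual shift of costs by the lead time, the problem is
$$\mathrm{OPT}=\inf\ \limsup_{T\to\infty}\frac1T\,\mathbf E\sum_{t<T}\Big(K_0\mathbf 1\{y_t\ne x_t\}+\sum_iK_i\mathbf 1\{y_{i,t}>x_{i,t}\}+G(y_t)\Big).$$
The infimum is over all nonanticipating, possibly randomized policies. For a given policy, let $J_T$ be the expected joint setup cost in the first $T$ periods. Let $F_{i,T}$ and $I_{i,T}$ be the expected setup cost and inventory cost of product $i$ in those periods.

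Let $N\ge2$ be an integer that bounds every demand value, every $L_i$, every $1/p_i$ and every ratio $(K_0+K_i)/\min(h_i,b_i)$. We call a bound *efficient* if it is a function of $\varepsilon$ times a fixed polynomial in $N$ and the input length. Our policies are computed in efficient time. Their memory and their expected time per decision are also efficient.

A *cycle policy* is a pair $(S,\tau)$, where $S\in\mathbb Z^n$ and $\tau\ge1$ is a bounded stopping time. That is, $\{\tau\le t\}$ is determined by $D_0,\ldots,D_{t-1}$. The policy orders up to $S$, waits $\tau$ periods, and repeats. Its cost rate, ignoring individual setup costs, is
$$c(S,\tau)=\frac{K_0+\mathbf E\sum_{t<\tau}G(S-X_t)}{\mathbf E\tau}.$$
Let $\gamma^*=\inf c(S,\tau)$, and let $\gamma_H$ be the infimum over $\tau\le H$.

**Lemma 1.** *Every policy satisfies $J_T+\sum_iI_{i,T}\ge\gamma^*T-K_0$.*

*Proof.* Condition on the policy's random choices. Cut the first $T$ periods into pieces, starting a piece at time $0$ and at each order. Given the history at the start of a piece, its initial position and its length form a cycle policy for the subsequent demands. Hence $K_0$ plus its expected inventory cost is at least $\gamma^*$ times its expected length. Sum over the pieces, noting that all but possibly the first pay $K_0$. ∎

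## 3. Optimization Subroutine

In this section we compute a cycle policy with cost rate at most $(1+\varepsilon)\gamma^*$. For a trial rate $\gamma>0$, call $\mathbf E\sum_{t<\tau}(\gamma-G(S-X_t))$ the *gain* of $(S,\tau)$. Then $c(S,\tau)\le\gamma$ exactly when the gain is at least $K_0$. For a horizon $H$, we split the maximization of the gain into two problems.

$$\textbf{Master problem.}\qquad\max_{S\in\mathbb Z^n}V_H(S).$$
$$\textbf{Subproblem.}\qquad V_H(S):=\max_{0\le\tau\le H}\mathbf E\sum_{t<\tau}\big(\gamma-G(S-X_t)\big).$$

We first restrict the horizon, the stock levels and the trial rates. Let
$$\Omega_H=\prod_i\{0,\ldots,(H+L_i)N\},\qquad\underline\gamma=\max\{g_0,\ K_0/(2N)\}.$$

**Lemma 2.**

*(a) $\gamma_H\le\gamma^*+K_0/H$.*

*(b) If $\gamma\ge\gamma_H$, then some $S\in\Omega_H$ has $V_H(S)\ge K_0$ and $G(S)\le\gamma$.*

*(c) $\underline\gamma\le\gamma^*\le g_0+K_0$.*

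*Proof.* (a) Cut a cycle of $(S,\tau)$ at the multiples of $H$. This gives at most $1+\tau/H$ pieces, each of length at most $H$. Conditioning as in Lemma 1 yields
$$\gamma_H\mathbf E\tau\le K_0(1+\mathbf E\tau/H)+\mathbf E\sum_{t<\tau}G(S-X_t).$$
Divide by $\mathbf E\tau$ and take the infimum.

(b) For $t<H$ we have $0\le X_{i,t}+\xi_i\le(H+L_i)N$. Projecting $S$ onto $\Omega_H$ therefore increases no value $G(S-X_t)$. Hence $\gamma_H$ is attained, and $V_H$ has a global maximizer $S\in\Omega_H$ with $V_H(S)\ge K_0>0$. Since this value is positive and $V_{H-1}\le V_H$,
$$V_H(S)=\gamma-G(S)+\mathbf EV_{H-1}(S-D_0)\le\gamma-G(S)+V_H(S).$$

(c) Clearly $\gamma^*\ge g_0$, and $\tau\equiv1$ gives the upper bound. Suppose that $c(S,\tau)=\gamma<K_0/(2N)$. Then $\gamma<\min(h_1,b_1)/2$. By Jensen's inequality, $G_1(u)\ge\min(h_1,b_1)|u-\mathbf E\xi_1|$, so $G_1(u)<\gamma$ for at most one integer $u$. A cycle spends at most $1/p_1\le N$ periods at that level in expectation. Its gain is thus at most $\gamma N<K_0$, a contradiction. ∎

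The bound $G(S)\le\gamma$ lets us reduce the subproblem to a constant number of stages. For $\varepsilon\in(0,1]$, set
$$\delta=\frac1{\lceil22/\varepsilon\rceil},\qquad m=\delta^{-2},\qquad\eta=\frac{\delta^6}{24},\qquad\ell=\Big\lceil\frac{\delta K_0}{\gamma}\Big\rceil,\qquad H=m\ell.$$
The horizon consists of $m$ slots of $\ell$ periods. A *slot rule* is a random variable $\theta\in\{0,\ldots,m\}$ such that $\ell\theta$ is a stopping time. Its *reward* is $\mathbf E\sum_{j<\theta}R(S-X_{j\ell})$, where
$$R(y)=1-\min\{G(y)/\gamma,\,2\}\in[-1,1].$$
By backward induction, the largest reward is $v_0(S)$, where
$$v_m=0,\qquad q_j(y)=R(y)+\mathbf Ev_{j+1}(y-X_\ell),\qquad v_j=q_j^+.$$
Let $\sigma$ be the first $t$ with $G(S-X_t)\ge2\gamma$.

**Lemma 3.** *Suppose that $G(S)\le\gamma$.*

*(a) $V_H(S)\le\gamma\ell\,v_0(S)+4\delta K_0$.*

*(b) If a slot rule $\theta$ has reward $\rho$, then $\min(\ell\theta,\sigma)$ has gain at least $\gamma\ell\rho-3\delta K_0$.*

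*Proof.* Write $A_t,B_t,G_t,R_t$ for the values at $S-X_t$. On every path, $A_t$ is nonincreasing with $A_0\le\gamma$, and $B_t$ is nondecreasing. Since
$$\min(G_t,2\gamma)=\min\big(A_t+\min(B_t,2\gamma),\,2\gamma\big),$$
the sequence $R_t$ has total variation at most 3. Therefore
$$\Big|\sum_{t<\ell\theta}R_t-\ell\sum_{j<\theta}R_{j\ell}\Big|\le3(\ell-1).\tag{1}$$
Note also that $\gamma(\ell-1)\le\delta K_0$.

For (a), take $\tau\le H$ and let $\theta=\lceil\tau/\ell\rceil$, which is a slot rule. Then
$$\sum_{t<\tau}(\gamma-G_t)\le\gamma\sum_{t<\tau}R_t\le\gamma\sum_{t<\ell\theta}R_t+\gamma(\ell-1),$$
and (1) gives the claim.

For (b), we have $\gamma-G_t=\gamma R_t$ when $t<\sigma$. When $t\ge\sigma$, we have $B_t\ge G_\sigma-A_\sigma\ge\gamma$, so $R_t\le0$. The gain of $\min(\ell\theta,\sigma)$ is thus at least $\gamma\mathbf E\sum_{t<\ell\theta}R_t$. Now apply (1). ∎

The functions $q_j$ still have $n$ arguments. The next lemma supplies the aggregates that summarize them. Call $f$ a *product function* if $f(y)=\prod_if_i(y_i)$ with $f_i:\mathbb Z\to[0,1]$.

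**Lemma 4.** *There are functions $\hat q_0,\ldots,\hat q_{m-1}$ with the following properties.*

*(a) Each $\hat q_j$ is a linear combination of product functions. The number of terms and the coefficients depend only on $\varepsilon$.*

*(b) $|\hat q_j-q_j|\le4\eta m$ everywhere.*

*(c) Let $\hat\theta$ be the first $j$ with $\hat q_j(S-X_{j\ell})\le0$, or $m$ if there is none. Its reward is at least $\hat q_0(S)-8\eta m^2$.*

*Proof.* Define the product function $W(y)=\prod_i(1-\eta G_i(y_i)/\gamma)^+$. With $z=G(y)/\gamma$ and $z'=\min(z,2)$,
$$1-\eta z\le W(y)\le e^{-\eta z'}\le1-\eta z'+2\eta^2.$$
Thus $1-\min\{(1-W)/\eta,2\}$ is within $2\eta$ of $R$. Using Bernstein polynomials, choose rational polynomials $P$ and $Q$, depending only on $\varepsilon$, such that

- $P(w)$ is within $\eta$ of $1-\min\{(1-w)/\eta,2\}$ on $[0,1]$;
- $Q(s)$ is within $\eta$ of $s^+$ on $[-2,m+1]$.

Define
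$$\hat v_m=0,\qquad\hat q_j(y)=P(W(y))+\mathbf E\hat v_{j+1}(y-X_\ell),\qquad\hat v_j=Q(\hat q_j).\tag{2}$$

(a) The constant 1 is a product function, and product functions are closed under multiplication. By independence across products, they are also closed under the expectation in (2):
$$\mathbf Ef(y-X_\ell)=\prod_i\mathbf Ef_i(y_i-X_{i,\ell}).$$
Expanding (2) therefore gives a linear combination of product functions. Its length and coefficients depend only on $P$, $Q$ and $m$.

(b) We have $|P(W)-R|\le3\eta$ and $q_j\in[-1,m]$. Suppose that $|\hat v_{j+1}-v_{j+1}|\le4\eta(m-j-1)$. Then $|\hat q_j-q_j|\le4\eta(m-j)-\eta\le1$, so $\hat q_j\in[-2,m+1]$. It follows that $|\hat v_j-v_j|\le4\eta(m-j)$, which completes the induction.

(c) If the rule stops at stage $j<m$, then $v_j\le4\eta m$. If it continues, then $q_j\ge v_j-4\eta m$. Each stage thus loses at most $4\eta m$, and by backward induction the reward is at least $v_0(S)-4\eta m^2$. Finally, $v_0\ge q_0\ge\hat q_0-4\eta m$. ∎

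By Lemma 4, we can write
$$\hat q_0(S)=\sum_{r=1}^M\lambda_r(1-\alpha_r),\qquad\alpha_r=1-\prod_if_{r,i}(S_i),$$
where $M$ and the $\lambda_r$ depend only on $\varepsilon$. The products now interact only through the aggregates $\alpha_1,\ldots,\alpha_M$. The same formula defines aggregates for any subset of products, and disjoint subsets combine by $\alpha\oplus\alpha'=\alpha+\alpha'-\alpha\alpha'$.

To discretize the aggregates, place the products at the leaves of a complete binary tree of height $d=\lceil\log_2n\rceil$. Unused leaves have cost zero and aggregates zero. Let
$$\kappa=\frac{\eta}{2(d+3)(1+\sum_r|\lambda_r|)}.$$
Let $\Gamma$ consist of $0$ and the numbers $(1-\kappa)^k$, $k\ge0$, that are at least $\kappa2^{-d}$.

> **Algorithm 1 (optimization subroutine).**
>
> If $K_0\le\delta g_0$, return a minimizer $S\in\Omega_1$ of $G$ and $\tau\equiv1$. Otherwise, run the following parts for $\gamma=\underline\gamma,\ (1+\delta)\underline\gamma,\ (1+\delta)^2\underline\gamma,\ldots$
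>
> **Part 1: Subproblem.** Expand (2). For each $j$ and $i$, tabulate the $i$th factor of every term of $\hat q_j$ on $\{-j\ell N,\ldots,(H+L_i)N\}$.
>
> **Part 2: Master problem.**
>
> a) At leaf $i$, label each level $S_i\in\{0,\ldots,(H+L_i)N\}$ by its $M$ aggregates, rounded down to $\Gamma$.
>
> b) At an inner node, join every pair of solutions stored at its two children. Label the result by combining their labels with $\oplus$ and rounding down to $\Gamma$.
>
> c) At every node and for every label, store one solution with the smallest sum of the costs $G_i(S_i)$.
>
> d) Among the solutions stored at the root with $G(S)\le\gamma$, choose one whose label $\tilde\alpha$ maximizes $\sum_r\lambda_r(1-\tilde\alpha_r)$.
>
> **Part 3: Test.** If $\gamma\ell\,\hat q_0(S)\ge(1-5\delta)K_0$, return $S$ and $\tau=\min(\ell\hat\theta,\sigma)$.

**Lemma 5.** *Each trial of Algorithm 1 takes efficient time.*

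*Proof.* Since $\gamma\ge K_0/(2N)$, we have $H\le m(1+2N)$. The tables therefore have efficient size, and the laws of $\xi_i$ and $X_{i,\ell}$ are obtained by convolution. The probabilities of $X_{i,\ell}$ and the numbers $\eta G_i(u)/\gamma$ have a common denominator of efficient length. Every table entry can be written over a power of this denominator, with an exponent that depends only on $\varepsilon$. Exact arithmetic is thus efficient.

In Part 2, $|\Gamma|=O_\varepsilon((d+1)^2)$. Each node therefore has $O_\varepsilon((d+1)^{2M})=O_\varepsilon(2^d)=O_\varepsilon(n)$ labels. ∎

**Lemma 6.** *The vector chosen in Part 2 satisfies $\hat q_0(S)\ge\hat q_0(S')-\eta$ for every $S'\in\Omega_H$ with $G(S')\le\gamma$.*

*Proof.* Steps a) and b) define a label for every vector, whether or not it is stored. A parent's label depends only on its children's labels. By induction, the root stores a vector with the label of $S'$ and with cost at most $G(S')$.

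Rounding maps $\alpha$ to a number between $(1-\kappa)\alpha-\kappa2^{-d}$ and $\alpha$. On $[0,1]^2$, the operation $\oplus$ is nondecreasing and 1-Lipschitz in each argument. It also satisfies $(c\alpha)\oplus(c\alpha')\ge c(\alpha\oplus\alpha')$ for $c\in[0,1]$. Induction on the height $s$ of a node gives
$$\alpha_r\ge\tilde\alpha_r\ge(1-\kappa)^{s+1}\alpha_r-(2^{s+1}-1)\kappa2^{-d}.$$
At the root, the error is at most $(d+3)\kappa$. The score in step d) is therefore within $\eta/2$ of $\hat q_0$ for every vector, and the claim follows. ∎

**Theorem 1.** *Algorithm 1 runs in efficient time and returns a cycle policy with $S\ge0$ and $c(S,\tau)\le(1+\varepsilon)\gamma^*$.*

*Proof.* If $K_0\le\delta g_0$, the cost rate is $g_0+K_0\le(1+\delta)\gamma^*$. Otherwise, $\gamma^*\le(1+1/\delta)K_0$ by Lemma 2(c).

Let $\bar\gamma$ be the first trial value that is at least $\gamma^*/(1-\delta)$. Then $\bar\gamma\le\gamma^*/(1-\delta)^2\le2\gamma^*$. Every trial value $\gamma\le\bar\gamma$ satisfies $\gamma\ell\le\delta K_0+\gamma\le3K_0/\delta$, and hence
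$$\gamma\ell\cdot8\eta m^2\le\delta K_0.\tag{3}$$

We first show that the test succeeds at $\gamma=\bar\gamma$. Since $K_0/H\le\delta\gamma$, Lemma 2(a) gives $\gamma_H\le\gamma$. Take $S'$ from Lemma 2(b). By Lemma 3(a), $\gamma\ell\,v_0(S')\ge(1-4\delta)K_0>0$, so $q_0(S')=v_0(S')$. Lemmas 4(b) and 6 give $\hat q_0(S)\ge v_0(S')-5\eta m$, and the test succeeds by (3). By Lemma 2(c), there are $O(\delta^{-1}\log N)$ trials, so Lemma 5 gives the running time.

Now let $\gamma\le\bar\gamma$ be the value at which the algorithm stops. Since $\hat q_0(S)>0$ and $G(S)\le\gamma$, we have $\tau\ge1$. By Lemmas 3(b) and 4(c) and (3), the gain is at least $(1-9\delta)K_0$. In particular, $\gamma\mathbf E\tau\ge(1-9\delta)K_0$. Therefore
$$c(S,\tau)\le\gamma+\frac{9\delta K_0}{\mathbf E\tau}\le\frac{\gamma}{1-9\delta}\le\frac{\gamma^*}{1-11\delta}\le(1+\varepsilon)\gamma^*.\qquad∎$$

## 4. Replenishment Policy and Performance Analysis

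A cycle policy may order every product in every cycle, which is expensive when the $K_i$ are large. We keep its order times and give each product a buffer that lets it skip orders.

### 4.1. The replenishment policy

Let $\nu_i(x)=\sum_{t\ge0}\mathbf P(X_{i,t}=x)$. These numbers are computed from the recursion $\nu_i(x)=\mathbf 1\{x=0\}+\mathbf E\nu_i(x-D_{i,0})$. Define
$$e_i=\min_{|a|\le N,\ 0\le\Delta\le2N}\ \frac{K_i+\sum_{x=0}^{\Delta}\nu_i(x)\phi_i(a-x)}{\sum_{x=0}^{\Delta}\nu_i(x)},\tag{4}$$
where $a$ and $\Delta$ are integers. The ratio is the cost of a single-product $(s,S)$ policy with cost function $\phi_i$. Taking $a=\Delta=0$ shows that $e_i\le K_i$.

Let $(a_i,\Delta_i)$ attain the minimum. Put $\Lambda_i=\sum_{x\le\Delta_i}\nu_i(x)$, and let $\pi_i=\nu_i/\Lambda_i$ on $\{0,\ldots,\Delta_i\}$.

The buffer of product $i$ is $a_i-C_i$, where $C_i$ is a counter. We want $C_i$ to have law $\pi_i$ at the start of every cycle. Resetting it to zero at each order would not achieve this in general. We reset it instead according to the occupation measure of one cycle,
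$$o_i(x)=\mathbf E\sum_{t<\tau}\mathbf 1\{X_{i,t}=x\}.$$

> **Algorithm 2 (buffered cycle policy).**
>
> **Initialization.** Obtain $(S,\tau)$ from Algorithm 1. Order nothing until all positions are at most $-3N$. Draw $C_i\sim\pi_i$ and raise product $i$ to $S_i+a_i-C_i$.
>
> **Loop. For each cycle,**
>
> 1. Apply $\tau$ to the demands of the current cycle, ignoring the buffers. When it stops, let $Z_i$ be the cycle's total demand for product $i$.
> 2. If $C_i+Z_i\le\Delta_i$, do not order product $i$, and replace $C_i$ by $C_i+Z_i$.
> 3. Otherwise, draw $C_i'\in\{0,\ldots,\Delta_i\}$ with probabilities proportional to $o_i$. Order $C_i+Z_i-C_i'>0$ units, and replace $C_i$ by $C_i'$.

Every cycle starts with product $i$ at position $S_i+a_i-C_i$.

Step 3 does not require computing $o_i$. Draw $t$ uniformly from $\{0,\ldots,H-1\}$, where $H$ is the bound on $\tau$, and simulate an independent cycle. Accept $X_{i,t}$ if $t<\tau$ and $X_{i,t}\le\Delta_i$, and repeat otherwise. The accepted value has the required law. Each attempt succeeds with probability at least $1/H$, because $t=0$ is always accepted.

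### 4.2. Performance analysis

**Theorem 2.** *The long-run average cost of Algorithm 2 is at most $(5/3+\varepsilon)\,\mathrm{OPT}$. If $K_1=\cdots=K_n=0$, it is at most $(1+\varepsilon)\,\mathrm{OPT}$.*

Lemma 7 shows that the buffers add at most $\sum_ie_i$ to the cost rate. Lemmas 8 and 9 charge this amount to an arbitrary policy.

**Lemma 7.** *Run with any cycle policy $(S,\tau)$ that has $S\ge0$, Algorithm 2 has long-run average cost at most $c(S,\tau)+\sum_ie_i$.*

*Proof.* The strong Markov property at $\tau$ gives
$$\nu_i(x)=o_i(x)+\sum_z\mathbf P(Z_i=z)\,\nu_i(x-z).$$
Suppose that $C_i\sim\pi_i$ at the start of a cycle. The counter is independent of that cycle's demands, so for $0\le x\le\Delta_i$,
$$\mathbf P(C_i+Z_i=x)=\frac{\nu_i(x)-o_i(x)}{\Lambda_i}.$$
Product $i$ is therefore ordered with probability $\sum_{x\le\Delta_i}o_i(x)/\Lambda_i\le\mathbf E\tau/\Lambda_i$. Step 3 adds probability $o_i(x)/\Lambda_i$ to each value $x$. The new counter again has law $\pi_i$, and by induction this holds in every cycle.

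Since $\phi_i$ is subadditive,
$$G_i(S_i+a_i-C_i-X_{i,t})\le G_i(S_i-X_{i,t})+\phi_i(a_i-C_i).$$
As $C_i$ is independent of $\tau$, the expected cost of a cycle, including the order that ends it, is at most
$$\mathbf E\tau\cdot\Big(c(S,\tau)+\sum_i\Big[\mathbf E\phi_i(a_i-C_i)+\frac{K_i}{\Lambda_i}\Big]\Big)=\mathbf E\tau\cdot\Big(c(S,\tau)+\sum_ie_i\Big).$$

The duration of the initialization has a geometric tail, so its expected cost is finite. Cycle lengths are i.i.d., so the number of cycles by time $T$ is $T/\mathbf E\tau+o(T)$ in $L^1$. Cycle costs are uniformly bounded, and the claim follows. ∎

Fix a product, drop its index, and define the tent function $w_g(u)=(g-\phi(u))^+$ for real $u$.

**Lemma 8.** *For every $g>0$, there is a nonnegative measure $\mu$ of total mass $5/2$ such that $w_{3g/2}(u)\le\int w_g(u-s)\,\mu(ds)$ for all $u$.*

*Proof.* By reflection and scaling, we may assume that $g=h=1$ and $b=1/\beta$ with $0<\beta\le1$. Write $w=w_1$. We show that
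$$w_{3/2}(u)-w(u+\beta/2)\le\tfrac12w(u)+\int_0^1w(u-s)\,ds,\tag{5}$$
which gives a measure of mass $1+\frac12+1$. The left side is zero for $u\le-\beta/2$ and for $u\ge3/2$. Three cases remain.

*Case $-\beta/2\le u\le0$.* Put $t=1+u/\beta\le1$. The left side is $(1+\beta)(2t-1)/2$, and the right side is $(t+\beta t^2)/2$. Both $t$ and $t^2$ are at least $2t-1$.

*Case $0\le u\le1$.* Put $z=1-u$. The left side is $\frac12+\min(\beta/2,z)$, and the right side is
$$\frac12+\frac{z(1-z)}2+\frac\beta2-\frac{((\beta-z)^+)^2}{2\beta}.$$
For $z\ge\beta$, (5) is immediate. For $z<\beta$, it follows from
$$\min(\beta/2,z)-\frac\beta2+\frac{(\beta-z)^2}{2\beta}=\frac{\min\{(\beta-z)^2,z^2\}}{2\beta}\le\frac{z(\beta-z)}{2\beta}\le\frac{z(1-z)}2.$$

*Case $1\le u\le3/2$.* The left side is $3/2-u$, and the right side is $(2-u)^2/2=3/2-u+(u-1)^2/2$. ∎

**Lemma 9.** *Every policy satisfies $e_iT\le\frac23I_{i,T}+\frac53(F_{i,T}+K_i)$ for every $i$ and $T$.*

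*Proof.* Drop the index $i$, and assume $e>0$, as otherwise there is nothing to prove. We first claim that
$$\mathbf E\sum_{t\ge0}w_e(a-X_t)\le K\qquad\text{for every real }a.\tag{6}$$
The set $Y=\{u\in\mathbb Z:\phi(u)<e\}$ is an interval. It lies in $[-N,N]$ because $e\le K\le N\min(h,b)$.

For $a\in Y$, let $\Delta=a-\min Y$. The left side of (6) is then $\sum_{x=0}^{\Delta}\nu(x)(e-\phi(a-x))$, which is at most $K$ by (4). For any other integer $a$, apply the strong Markov property at the first visit of $a-X_t$ to $Y$, if there is one. Between consecutive integers, each $w_e(a-x)$ is convex in $a$. This proves (6).

Lemma 8 and (6) give $\mathbf E\sum_tw_{3e/2}(a-X_t)\le\frac52K$ for every $a$. Take $\xi$ independent of the $X_t$. By Jensen's inequality, for every position $y$,
$$\mathbf E\sum_{t\ge0}\big(\tfrac32e-G(y-X_t)\big)^+\le\mathbf E\sum_{t\ge0}w_{3e/2}(y-\xi-X_t)\le\tfrac52K.$$

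Now cut the first $T$ periods at the orders of this product. Given the history at its start, each piece contributes at most $\frac52K$ to the expectation of $\sum_{t<T}(\frac32e-G(y_t))$. There is at most one more piece than there are orders. Hence $\frac32eT-I_T\le\frac52(F_T+K)$. ∎

*Proof of Theorem 2.* By Theorem 1 and Lemma 7, the cost of Algorithm 2 is at most $(1+\varepsilon)\gamma^*+\sum_ie_i$. For any policy, Lemmas 1 and 9 give
$$T\Big((1+\varepsilon)\gamma^*+\sum_ie_i\Big)\le(1+\varepsilon)J_T+\Big(\frac53+\varepsilon\Big)\sum_iI_{i,T}+\frac53\sum_iF_{i,T}+O(1).$$
Dividing by $T$ and letting $T\to\infty$ proves the first claim. If every individual setup cost is zero, then every $e_i$ is zero, and $\gamma^*\le\mathrm{OPT}$ by Lemma 1. ∎

**Remark (the constant 5/3).** Let $D\equiv1$, $L=0$ and $h=b=K=1$, so that $e=1$. Ordering three units at a time gives inventory cost $I=2/3$ and setup cost $F=1/3$ per period. An inequality $e\le(\alpha-1)I+\alpha F$ therefore requires $\alpha\ge5/3$. Sharpening Lemma 9 alone cannot improve the ratio.

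## 5. Discussion

### 5.1. Assumption on independent demand

Independence across products enters only through Lemma 4. A cruder subroutine avoids it.

**Proposition 1.** *Suppose that the vectors $D_t$ are i.i.d. with arbitrarily dependent coordinates, that their marginals are given, and that they can be sampled. In time polynomial in $N$ and the input length, one can find, with probability at least $3/4$, a policy of cost at most $7\,\mathrm{OPT}$.*

*Proof.* By Lemmas 1, 7 and 9, it suffices to find a cycle policy with $S\ge0$ and cost rate at most $6\gamma^*$. If $K_0\le5g_0$, take a minimizer of $G$ and $\tau\equiv1$.

Otherwise, try $g=(6/5)^j\underline\gamma$ for $j=0,1,\ldots$, as long as $g\le\frac65(g_0+K_0)$. These values are at most $2K_0$. For each of them, let $H=\lceil3K_0/(4g)\rceil$ and
$$\Phi(S)=\sum_{t<H}\mathbf E\big(5g-B(S-X_t)\big)^+-H\,A(S).$$
Consider the rule that stops at time $H$ or as soon as $B(S-X_t)\ge5g$. Its gain at rate $5g$ is at least $\Phi(S)$. Hence $\Phi(S)\ge K_0$ yields a cycle policy with cost rate at most $5g$.

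Suppose that $g>\gamma^*$. Lemma 2, applied with a sufficiently long horizon, gives $S$ with $A(S)\le g$ and $\Psi:=\sum_{t\ge0}\psi_t\ge K_0$, where $\psi_t=\mathbf E(g-B(S-X_t))^+$. The sum $\Psi$ is finite because $p_1>0$. For $s\ge t$,
$$(g-B(S-X_s))^+\le\mathbf 1\{B(S-X_t)<g\}\,\big(g-B(S-(X_s-X_t))\big)^+,$$
and the two factors are independent. Thus $\Psi-tg\le\sum_{s\ge t}\psi_s\le\mathbf P(B(S-X_t)<g)\,\Psi$. This probability is therefore at least $1-tg/K_0$, and
$$\Phi(S)\ge\sum_{t<H}g\,(3-4tg/K_0)\ge\tfrac98K_0.$$
The last step compares the sum with the integral over $[0,3K_0/(4g)]$. Projecting $S$ onto $\Omega_H$ does not decrease $\Phi$.

It remains to maximize $\Phi$. The random sum in its definition lies in $[0,5gH]$, and $5gH=O(K_0)$. By Hoeffding's inequality and a union bound, polynomially many sample paths estimate $\Phi$ within $K_0/16$ on all of $\Omega_H$, in all trials, with probability at least $3/4$.

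The estimate is supermodular. Indeed, $A$ is separable, and every other term is a convex function of a sum of nondecreasing functions of single coordinates. A submodular function on a family of sets closed under union and intersection can be minimized in polynomial time (Schrijver 2000). The box $\Omega_H$ is such a family when $S$ is encoded as $\{(i,k):1\le k\le S_i\}$.

Return the maximizer at the first trial whose estimated maximum is at least $\frac{17}{16}K_0$. Then $\Phi(S)\ge K_0$ and $g\le\frac65\gamma^*$. ∎

### 5.2. Assumption on the size of the data

Our running times depend polynomially on $N$, so they are pseudo-polynomial. The same is true of the classical single-product algorithm of Zheng and Federgruen (1991). The multi-product problem remains hard when $N$ is small.

**Proposition 2.** *Computing $\mathrm{OPT}$ exactly is #P-hard, even with independent Bernoulli demands, zero lead times, no individual setup costs, and $N$ polynomial in $n$.*

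*Proof.* Counting perfect matchings is #P-hard (Valiant 1979). Take a graph with vertices $0,\ldots,2k-1$ and $n\ge k$ edges, and put $\beta=k+1$. For each edge $\{u,v\}$, create a product with Bernoulli$(1/2)$ demand and backlog cost $\beta^{2k}+\beta^u+\beta^v$.

Let $\bar K=2\beta^{2k+2}$ and $0<K_0\le\bar K$. Give every product the holding cost $2\bar K+\sum_ib_i+1$. Then $N=2\beta^2$ is valid, and $g_0=G(0)=\frac12\sum_ib_i$.

Lemmas 1, 2 and 7 give $\mathrm{OPT}=\gamma^*$. Every nonzero $S\ge0$ has $G(S)>g_0+K_0\ge\gamma_H$, so by Lemma 2(b) it suffices to consider $S=0$. The cost $G(-X_t)=g_0+b\cdot X_t$ is nondecreasing in $t$. The supremum of the gain at rate $g_0+z$ is therefore
$$\Psi(z)=\sum_{t\ge0}\mathbf E(z-b\cdot X_t)^+.$$
This function is continuous and strictly increasing for $z\ge0$, so $\mathrm{OPT}=g_0+\Psi^{-1}(K_0)$.

For $z\le\beta^{2k+1}$, only periods with $X_{1,t}\le k$ contribute, and so $\Psi(z)\le2\beta z\le\bar K$. Given an oracle for OPT, bisection on $K_0$ computes such a value $\Psi(z)$ to polynomially many bits.

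Let $z^*=k\beta^{2k}+\sum_{v<2k}\beta^v<\beta^{2k+1}$. If $x\in\mathbb Z_+^n$ and $b\cdot x=z^*$, then $\sum_ix_i\le k$, so no carries occur in base $\beta$. The solutions of $b\cdot x=z^*$ are thus exactly the perfect matchings. Each has $\mathbf P(X_t=x)=t^k2^{-tn}$. Hence
$$\Psi(z^*+1)-2\Psi(z^*)+\Psi(z^*-1)=\#\{\text{perfect matchings}\}\cdot\sum_{t\ge1}t^k2^{-tn}.$$
The last sum is at least $2^{-n}$ and is computable to polynomially many bits. The number of perfect matchings can therefore be recovered. ∎

## 6. Conclusions and Future Research Directions

The stochastic joint replenishment problem can be approximated within a constant factor in time polynomial in the number of products. For independent products the factor is $5/3+\varepsilon$, and with only a joint setup cost it is $1+\varepsilon$. Both results rest on reducing the interaction among products to a bounded number of aggregates.

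Two questions remain open. First, is there an approximation scheme with individual setup costs? Our policy chooses its order times without looking at the buffers, and a scheme would presumably have to coordinate them. Second, can the running time be made polynomial in $1/\varepsilon$ and $\log N$?

## References

Atkins DR, Iyogun PO (1988) Periodic versus "can-order" policies for coordinated multi-item inventory systems. *Management Sci.* 34(6).

Balintfy JL (1964) On a basic class of multi-item inventory problems. *Management Sci.* 10(2).

Buchbinder N, Kimbrel T, Levi R, Makarychev K, Sviridenko M (2013) Online make-to-order joint replenishment model: Primal-dual competitive algorithms. *Oper. Res.* 61(4).

Creemers S, Boute R (2022) The joint replenishment problem: Optimal policy and exact evaluation method. *Eur. J. Oper. Res.* 302(3).

Federgruen A, Groenevelt H, Tijms HC (1984) Coordinated replenishments in a multi-item inventory system with compound Poisson demands. *Management Sci.* 30(3).

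Hu M (2026) A tight $\sqrt2$ guarantee for base stock and a 1.6 guarantee for $(r,Q)$ policies in continuous-review lost-sales inventory systems. arXiv:2610.34576.

Ignall E (1969) Optimal continuous review policies for two product inventory systems with joint setup costs. *Management Sci.* 15(5).

Johnson EL (1967) Optimality and computation of $(\sigma,S)$ policies in the multi-item infinite horizon inventory problem. *Management Sci.* 13(7).

Kalin D (1980) On the optimality of $(\sigma,S)$ policies. *Math. Oper. Res.* 5(2).

Levi R, Roundy RO, Shmoys DB (2006) Primal-dual algorithms for deterministic inventory problems. *Math. Oper. Res.* 31(2).

Levi R, Shi C (2013) Approximation algorithms for the stochastic lot-sizing problem with order lead times. *Oper. Res.* 61(3).

Li J, Deshpande A (2011) Maximizing expected utility for stochastic combinatorial optimization problems. *Proc. FOCS*.

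Mittal S, Schulz AS (2013) A general framework for designing approximation schemes for combinatorial optimization problems with many objectives combined into one. *Oper. Res.* 61(2).

Roundy R (1985) 98%-effective integer-ratio lot-sizing for one-warehouse multi-retailer systems. *Management Sci.* 31(11).

Schrijver A (2000) A combinatorial algorithm minimizing submodular functions in strongly polynomial time. *J. Combin. Theory Ser. B* 80(2).

Segev D (2025) The continuous-time joint replenishment problem: $\epsilon$-optimal policies via pairwise alignment. *Management Sci.*

Silver EA (1974) A control system for coordinated inventory replenishment. *Internat. J. Production Res.* 12(6).

Simchi-Levi D, Sun R, Zhang H (2020) Online learning and optimization for revenue management problems with add-on discounts. arXiv:2005.00947.

Valiant LG (1979) The complexity of computing the permanent. *Theoret. Comput. Sci.* 8(2).

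Viswanathan S (1997) Periodic review $(s,S)$ policies for joint replenishment inventory systems. *Management Sci.* 43(10).

Zheng YS (1992) On properties of stochastic inventory systems. *Management Sci.* 38(1).

Zheng YS, Federgruen A (1991) Finding optimal $(s,S)$ policies is about as simple as evaluating a single policy. *Oper. Res.* 39(4).
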